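\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Beyond the exponent $1/6$ for a double Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the double Dirichlet series built from
$\sum_d L(s,\chi_d\chi)\chi'(d)d^{-w}$, for quadratic characters $\chi$ and
$\chi'$ of prime conductors $N$ and $M$. Dahl bounded its central value by
$(MN(M+N))^{1/6+\varepsilon}$. We lower the exponent $1/6$ by a fixed amount,
for all $M$ and $N$. When the conductors are far apart, this is a short
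deduction from the recent proof of the Generalized Riemann Hypothesis for
Dirichlet $L$-functions. When they are of similar size that deduction gains
nothing. There we obtain a power saving without the Riemann Hypothesis, by
amplifying a metaplectic Eisenstein series and estimating a character sum
modulo $N$ over a hyperbola modulo $M$. For $M=N$ the bound
$N^{1/2+\varepsilon}$ becomes $N^{5/12+\varepsilon}$.
\end{abstract}

\maketitle

\section{Introduction}

A multiple Dirichlet series has a group of functional equations but in general
no Euler product, and its size at the centre of symmetry measures cancellation
across a whole family of $L$-functions. The simplest example is the quadratic
series of type $A_2$,
\begin{equation}\label{eq:Z}
Z(s,w;\chi,\chi')=\zeta^{(2MN)}(2s+2w-1)\sum_{(nd,2MN)=1}
\leg dn\frac{\chi(n)\chi'(d)}{n^sd^w}.
\end{equation}
Here $\chi$ and $\chi'$ are real characters of conductors $N$ and $M$, each an
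odd prime or $1$, and the superscript indicates the omitted Euler factors. The
series continues meromorphically to $\mathbb C^2$, and it is a Mellin transform
of an Eisenstein series of half-integral weight \cite{GH}.

Blomer \cite{Bl} proved the subconvexity bound $|sw(s+w)|^{1/6+\varepsilon}$ on
$\Re s=\Re w=1/2$ for fixed characters. The aspect of the conductors was taken
up by Dahl \cite{Da}, who obtained
\begin{equation}\label{eq:Dahl}
Z(\tfrac12,\tfrac12+it;\chi,\chi')\ll_\varepsilon
(1+|t|)^{2/\varepsilon}(MN(M+N))^{1/6+\varepsilon}.
\end{equation}
Related series over number fields are treated in \cite{BGL} and \cite{GZ}. The
exponent $1/6$ is the limit of Heath-Brown's quadratic large sieve, and we know
of no improvement of \eqref{eq:Dahl} in the literature. We prove the following.

\begin{thm}\label{thm:main}
Let $\chi$ and $\chi'$ be primitive real characters whose conductors $N$ and
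$M$ are odd primes or $1$. There is an absolute constant $A$ such that, for
$\Re s=\Re w=1/2$,
\[
Z(s,w;\chi,\chi')\ll(|s|+|w|)^A\,(MN(M+N))^{\frac16-\frac1{60000}}.
\]
\end{thm}

This combines two estimates. To state them, put
\[
X=\max(M,N),\qquad R=\max(M/N,N/M).
\]
The first concerns conductors of similar size and occupies most of the paper.

\begin{thm}\label{thm:close}
In the notation of Theorem \ref{thm:main},
\[
Z(s,w;\chi,\chi')\ll_\varepsilon(|s|+|w|)^AX^{\varepsilon}\times
\begin{cases}
X^{5/12},&M=N;\\
X^{\frac12-\frac1{7296}}R^{\frac7{57}},&M\ne N,\ R\le X^{1/1000}.
\end{cases}
\]
\end{thm}

For comparison, \eqref{eq:Dahl} is of size $X^{1/2+\varepsilon}R^{-1/6}$. The
second estimate gains a factor $R^{1/6}$.

\begin{thm}\label{thm:far}
In the notation of Theorem \ref{thm:main},
\[
Z(s,w;\chi,\chi')\ll_\varepsilon(|s|+|w|)^A\,(MN\min(M,N))^{1/6+\varepsilon}.
\]
\end{thm}

For $M=1$ this replaces $N^{1/3+\varepsilon}$ by $N^{1/6+\varepsilon}$.
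Theorem \ref{thm:far} is a short consequence of the Lindel\"of bound for
Dirichlet $L$-functions. That bound follows from the Generalized Riemann
Hypothesis, of which a proof was announced by Alp\"oge \cite{Al} and written
out by Liu \cite{Li}. As these are very recent preprints, we isolate their use.
They enter only in Theorem \ref{thm:far}, and through it in the range
$R>X^{1/3328}$ of Theorem \ref{thm:main}. Theorem \ref{thm:close} and the
remaining range of Theorem \ref{thm:main} are independent of them.

In line with the Lindel\"of-type conjecture of Hoffstein and Kontorovich
\cite{HK}, one expects the bound $(MN)^\varepsilon$. We remain far from this,
and we have not tried to optimize the small constants above.

We now describe the proof of Theorem \ref{thm:close}. For $M\asymp N$ the
functional equations reduce the problem to the sum
\[
S=\sum_{n\asymp X}\sum_{d\asymp X}\leg dn\chi(n)\chi'(d).
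\]
The large sieve gives $S\ll X^{3/2+\varepsilon}$. Square-root cancellation in
either variable, which is what the Riemann Hypothesis supplies, gives the same
bound, so we need cancellation in both variables at once. For each prime
$\ell\asymp L$ we write $S$ as a sum of values of one incomplete Eisenstein
series of level $8M$, at points with denominator $16N\ell^2$. Averaging over
$\ell$ and applying the Cauchy--Schwarz inequality gives, roughly,
\[
\frac{|S|^2}{X^2}\ll\frac XL+L^2|T|,
\]
where $T$ is a character sum with about $X$ terms. This is an amplification in
the manner of Iwaniec and Sarnak \cite{IS}, Bykovskii \cite{By}, and Fouvry,
Kowalski and Michel \cite{FKM}; for amplification in half-integral weight see
\cite{Ki} and \cite{CTWZ}. If $M=N$, then $T$ is a complete sum and Weil's
bound applies.

If $M\ne N$, then $T$ has the shape
\[
T=\sum_{\substack{h,g\asymp X\\ hg\equiv rN^2\ (\mathrm{mod}\ M)}}\chi(hg)
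\]
with $r$ small, and completing the sum gives nothing. We amplify a second time,
over the characters modulo $N$, as Duke, Friedlander and Iwaniec do in
\cite{DFI}. Because the residue class is a small multiple of $N^2$, a change of
variables turns the result into a bilinear form with many more terms than rows.
This leads to sums of $\chi((n+a_1)(n+a_2))$ against exponentials of rational
functions modulo $M$. We estimate those by a variant of the shifting argument
of Burgess \cite{Bu}. The outcome is Theorem \ref{thm:hyperbola} in
\S\ref{sec:hyperbola}.

\medskip

\textbf{Notation.} We write $\varepsilon$ for an arbitrarily small positive
number and $A$ for an absolute constant; both may change from line to line.
Implied constants may depend on $\varepsilon$. For odd squarefree $k$ we put
$\rho_k=\leg\cdot k$, so the characters in the theorems are $\rho_N$ and
$\rho_M$. The letters $\psi,\psi',\psi^\star$ denote characters modulo $8$. We
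put $e_M(x)=\exp(2\pi ix/M)$, and $\bar n$ denotes the inverse of a residue
class $n$.

\section{Preliminaries}

\subsection{Characters}

For odd $d$ let $\epsilon_d$ be $1$ or $i$ according as $d\equiv1$ or
$3\pmod4$. We extend the Jacobi symbol to negative denominators as in
\cite{Sh}. If $4\mid c\neq0$, then $\delta\mapsto\leg c\delta$ is a character
modulo $|c|$. With the principal branch of the square root, the function
\[
j(\gamma,z)=\epsilon_\delta^{-1}\leg c\delta(cz+\delta)^{1/2},\qquad
\gamma=\begin{pmatrix}a&*\\c&\delta\end{pmatrix}\in\Gamma_0(4),\quad\Im z>0,
\]
is the automorphy factor of the theta function \cite{Sh}. Hence
$j(\gamma\sigma,z)=j(\gamma,\sigma z)j(\sigma,z)$.

\begin{lem}\label{lem:theta}
Let $\gamma\in\Gamma_0(4)$ be as above, let $(d,2e)=1$, and put
$(e',d')^T=\gamma(e,d)^T$. If $d,d'>0$, then
\[
\epsilon_{d'}\leg{e'}{d'}=\epsilon_\delta^{-1}\leg c\delta\,\epsilon_d\leg ed.
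\]
\end{lem}

\begin{proof}
Choose $\sigma=\left(\begin{smallmatrix}*&e\\c_0&d\end{smallmatrix}\right)
\in\Gamma_0(4)$. Since $ec_0\equiv-1\pmod d$, we have
$j(\sigma,z)\to\epsilon_d\leg ed d^{1/2}$ as $z\to0$, and similarly for
$\gamma\sigma$. Also $c\,\sigma z+\delta\to d'/d>0$. Let $z\to0$ in the cocycle
relation.
\end{proof}

\subsection{$L$-function bounds}

Theorem 1.1 of \cite{Li} states that no Dirichlet $L$-function vanishes in
$\Re s>1/2$. By \cite[Corollary 5.20]{IK} it implies
\begin{equation}\label{eq:LH}
L(\tfrac12+it,\chi)\ll(q(1+|t|))^\varepsilon
\end{equation}
for every character $\chi$ modulo $q$. We use \eqref{eq:LH} only to prove
Theorem \ref{thm:far}.

\subsection{Character sums}

Heath-Brown's large sieve \cite[Corollary 4]{HB} gives, for $|a_d|,|b_n|\le1$,
\begin{equation}\label{eq:sieve}
\sum_{\substack{d\le Q\\ d\text{ odd}}}\sum_{n\le P}a_db_n\leg nd
\ll(PQ)^{1/2+\varepsilon}(P+Q)^{1/2}.
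\end{equation}

Let $M$ and $N$ be odd primes. We call an arithmetic progression $\mathcal A$
\emph{short} if it has at most $M$ terms and its difference is coprime to $M$.
The indicator function of its image in $\Z/M\Z$ has an expansion
\begin{equation}\label{eq:complete}
\sum_{k\bmod M}c_k\,e_M(kx),\qquad\sum_k|c_k|\ll\log M.
\end{equation}
Weil's bounds \cite{We} and completion give the following two estimates. If
$F\in\mathbb F_M(x)$ has bounded degree and a simple pole in $\mathbb F_M$, and
$\mathcal A$ is short, then
\begin{equation}\label{eq:WeilM}
\sum_{n\in\mathcal A}e_M(F(n))\ll M^{1/2}\log M,
\end{equation}
the poles being omitted. If $f\in\mathbb F_N[x]$ has bounded degree and is not
a constant times a square, and $I$ is an interval of at most $N$ integers, then
\begin{equation}\label{eq:WeilN}
\sum_{n\in I}\rho_N(f(n))\ll N^{1/2}\log N.
\end{equation}

\section{Structure and Analytic Properties}

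\subsection{Functional equations}

Let $\fm=\operatorname{lcm}(M,N)$. In this section $\chi=\rho_k\psi$ and
$\chi'=\rho_{k'}\psi'$ with $k,k'\mid\fm$, and $Z$ is still defined by
\eqref{eq:Z}. If $M=N$ we only need $k=k'=N$.

Write $d=d_0d_1^2$ with $d_0$ squarefree, and let $\chi^*$ be the primitive
character inducing $\leg{d_0}\cdot\chi$. After multiplying out the zeta factor,
the coefficient of $\chi'(d)d^{-w}$ in \eqref{eq:Z} is
$L^{(2\fm)}(s,\chi^*)P_d(s)$, where
\[
P_d(s)=\prod_{p^\alpha\Vert d_1}\Bigl(\sum_{i=0}^\alpha p^{i(1-2s)}
-\frac{\chi^*(p)}{p^s}\sum_{i=0}^{\alpha-1}p^{i(1-2s)}\Bigr)
=d_1^{1-2s}P_d(1-s).
\]
Thus \eqref{eq:Z} is the series of \cite{Da}. We centre the variables and
remove the polar lines by setting
\[
\cZ(u,z;\chi,\chi')=(4u^2-1)(4z^2-1)(4(u+z)^2-1)\,
Z(\tfrac12+u,\tfrac12+z;\chi,\chi').
\]
The polynomial factor has modulus at least $1$ when $\Re u=\Re z=0$.

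\begin{lem}[{\cite[\S\S3.2, 3.3]{Da}}]\label{lem:FE}
The function $\cZ$ is entire. For $\Re u$ and $\Re z$ in a bounded set it is
bounded by a fixed power of $2MN(1+|u|+|z|)$. It satisfies
\begin{align}
\cZ(u,z;\chi,\chi')&=k^{-u}\sum_{l\mid\fm/k}\sum_{\psi^\star}
a_{l,\psi^\star}(u)\,\cZ(-u,u+z;\chi,\chi'\rho_l\psi^\star),\label{eq:FE1}\\
\cZ(u,z;\chi,\chi')&=k'^{-z}\sum_{l\mid\fm/k'}\sum_{\psi^\star}
a'_{l,\psi^\star}(z)\,\cZ(u+z,-z;\chi\rho_l\psi^\star,\chi').\label{eq:FE2}
\end{align}
The coefficients, which depend on the characters, are holomorphic for
$\Re u<1/2$, and for bounded $\Re u\le0$ they satisfy
\[
a_{l,\psi^\star}(u),\ a'_{l,\psi^\star}(u)\ll l^{-1/2-\Re u}(1+|u|)^{-\Re u}.
\]
\end{lem}

We recall where the coefficients come from. One applies the functional equation
of $L(s,\chi^*)$ for each $d$. The gamma quotient and the factors at $2$ depend
only on $d$ modulo $8$, and they are expanded in the characters $\psi^\star$.
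Each prime $p\mid\fm/k$ contributes
\[
\frac{1-\chi^*(p)p^{-1/2-u}}{1-\chi^*(p)p^{-1/2+u}}
=\frac{1-p^{-1}+\chi(p)\rho_p(d)\,p^{-1/2}(p^u-p^{-u})}{1-p^{2u-1}},
\]
which accounts for the twists $\rho_l$ and the power of $l$.

\subsection{Convexity bounds}\label{sec:convex}

We write $F\preccurlyeq B$ for $F\ll(MN)^\varepsilon(1+|u|+|z|)^AB$. A bound
holds \emph{at} a point of $\R^2$ if it holds whenever $(\Re u,\Re z)$ is that
point. Suppose that $\cZ\preccurlyeq B_i$ at $\sigma_i\in\R^2$ for $i=0,1$.
Then $\cZ\preccurlyeq B_0^{1-\theta}B_1^\theta$ at
$(1-\theta)\sigma_0+\theta\sigma_1$, for $0\le\theta\le1$. To see this at
$(u_0,z_0)$, apply the three lines theorem to
$\cZ(u,z)\exp((u-u_0)^2+(z-z_0)^2)$ on the complex line through $(u_0,z_0)$
with direction $\sigma_1-\sigma_0$.

Put $\sigma=1/2+\varepsilon$. Heath-Brown's mean value estimates give
\begin{equation}\label{eq:edge}
\cZ\preccurlyeq k^{1/4}\ \text{ at }(0,\sigma),\qquad
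\cZ\preccurlyeq k'^{1/4}\ \text{ at }(\sigma,0);
\end{equation}
see \cite[\S3.4]{Da}. The next lemma will dispose of the terms with $l>1$ in
the functional equations.

\begin{lem}\label{lem:secondary}
If $M$ and $N$ are distinct odd primes, then at $(0,0)$ we have
\[
\cZ(u,z;\rho_N\psi,\psi')\preccurlyeq N^{3/8}M^{1/4},\qquad
\cZ(u,z;\psi,\rho_M\psi')\preccurlyeq M^{3/8}N^{1/4}.
\]
\end{lem}

\begin{proof}
For the first function, \eqref{eq:FE1} and \eqref{eq:edge} give the bound
$N^{1/2}M^{1/4}$ at $(-\sigma,\sigma)$, while \eqref{eq:FE2} and
\eqref{eq:edge} give $(MN)^{1/4}$ at $(\sigma,-\sigma)$. Now interpolate. The
second function is treated symmetrically.
\end{proof}

\section{An Approximate Functional Equation}

Let $M$ and $N$ be odd primes, possibly equal. For $P,Q\ge1/2$ we consider the
sums
\[
S(P,Q)=\sum_{(nd,2MN)=1}\leg dn(\rho_N\psi)(n)\,(\rho_M\psi')(d)\,
W_1\Bigl(\frac nP\Bigr)W_2\Bigl(\frac dQ\Bigr),
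\]
where $W_1$ and $W_2$ are smooth, supported on $[1,2]$, and have derivatives of
orders $0,\dots,13$ bounded by $1$. Put
\[
P_0=(N^2M)^{1/3},\qquad Q_0=(M^2N)^{1/3},\qquad
\Lambda=\Bigl(1+\frac P{P_0}\Bigr)\Bigl(1+\frac Q{Q_0}\Bigr).
\]
Note that
\begin{equation}\label{eq:Lambda}
P+Q\le\Lambda X,\qquad PQ\le\Lambda MN.
\end{equation}

\begin{lem}\label{lem:AFE}
Suppose that $|S(P,Q)|\le B\Lambda^2(PQ)^{1/2}$ for all
$P,Q,\psi,\psi',W_1,W_2$. Then $\cZ(u,z;\rho_N,\rho_M)\preccurlyeq B+X^{3/8}$
at $(0,0)$.
\end{lem}

\begin{proof}
Let $\Phi_{\psi,\psi'}(u,z)=P_0^uQ_0^z\,\cZ(u,z;\rho_N\psi,\rho_M\psi')$. We
have $P_0^2=NQ_0$ and $Q_0^2=MP_0$. Hence Lemmas \ref{lem:FE} and
\ref{lem:secondary} show that, at $(0,0)$,
\begin{equation}\label{eq:approxFE}
\begin{aligned}
\Phi_{\psi,\psi'}(u,z)-\sum_{\psi^\star}a_{1,\psi^\star}(u)\,
\Phi_{\psi,\psi'\psi^\star}(-u,u+z)&\preccurlyeq X^{3/8},\\
\Phi_{\psi,\psi'}(u,z)-\sum_{\psi^\star}a'_{1,\psi^\star}(z)\,
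\Phi_{\psi\psi^\star,\psi'}(u+z,-z)&\preccurlyeq X^{3/8}.
\end{aligned}
\end{equation}
Fix $u_0,z_0\in i\R$ and put $t=2+|u_0|+|z_0|$. For real $x,y$ define
\[
F(x,y)=\frac1{(2\pi i)^2}\int_{(0)}\int_{(0)}\Phi_{\psi,\psi'}(u,z)
\exp\bigl((u-u_0)^2+(z-z_0)^2+xu+yz\bigr)\,du\,dz.
\]
By Fourier inversion, $|\Phi_{\psi,\psi'}(u_0,z_0)|\le\iint|F(x,y)|\,dx\,dy$.
Moving the contours to real parts $\pm1$ gives
$F(x,y)\ll(Xt)^A\exp(-|x|-|y|)$. It therefore suffices to prove
$F(x,y)\ll t^AX^\varepsilon(B+X^{3/8})$ uniformly in $x$ and $y$.

Write $u=v_1-v_2$ and $z=v_2-v_3$, so that $xu+yz=\sum_i\xi_iv_i$ with
$(\xi_1,\xi_2,\xi_3)=(x,y-x,-y)$. The two substitutions in \eqref{eq:approxFE}
are the transpositions $v_1\leftrightarrow v_2$ and $v_2\leftrightarrow v_3$.
Whenever $\xi_i>\xi_{i+1}$, we apply the corresponding equation and interchange
the names of $v_i$ and $v_{i+1}$. After at most three steps the $\xi_i$ are in
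increasing order. Each step introduces a coefficient $a$ or $a'$, evaluated at
the variable with the larger $\xi$ minus the variable with the smaller. In the
final coordinates this argument is one of $-u$, $-z$, $-u-z$.

Hence, up to $O(t^AX^{3/8+\varepsilon})$, the function $F(x,y)$ is a sum of
$O(1)$ integrals
\[
\int_{(0)}\int_{(0)}\Phi_{\psi,\psi'}(u,z)H(u,z)\exp(x^*u+y^*z)\,du\,dz
\]
with various $\psi,\psi'$. Here $x^*=\min_i\xi_i\le0$ and
$y^*=-\max_i\xi_i\le0$. The function $H$ is holomorphic on a neighbourhood of
$0\le\Re u,\Re z\le4$, and there it is $\ll_Ct^{A+C}(1+|u|+|z|)^{-C}$ for every
$C\ge0$.

We move both contours to real part $4$, where
\[
Z(\tfrac12+u,\tfrac12+z;\chi,\chi')=\sum_{(gnd,2MN)=1}\leg dn
\frac{\chi(n)\chi'(d)}{g\sqrt{nd}}\,(g^2n)^{-u}(g^2d)^{-z}.
\]
Insert smooth partitions of unity in $n$ and $d$, subordinate to the intervals
$[P,2P]$ and $[Q,2Q]$ with $P,Q\ge1/2$ powers of $\sqrt2$. For fixed $g,P,Q$
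the sum is finite. We return to $\Re u=0$ if $g^2P\le P_0$, and to $\Re z=0$ if
$g^2Q\le Q_0$. Since $|\exp(x^*u+y^*z)|\le1$, the hypothesis bounds the
integral by
\[
t^A\sum_{g\ge1}\frac1g\sum_{P,Q}\Bigl(1+\frac{g^2P}{P_0}\Bigr)^{-4}
\Bigl(1+\frac{g^2Q}{Q_0}\Bigr)^{-4}B\Lambda^2\ll t^AX^\varepsilon B.\qedhere
\]
\end{proof}

\section{Amplification}

In this section we improve on the large sieve for the sums $S(P,Q)$.

\begin{prop}\label{prop:S}
Let $M$ and $N$ be odd primes with $R\le X^{1/1000}$. Put $L=X^{1/6}$ if $M=N$,
and $L=X^{1/3648}R^{-14/57}$ otherwise. Then
\[
S(P,Q)\ll X^\varepsilon\Lambda^2(PQ)^{1/2}(X/L)^{1/2}.
\]
\end{prop}

\subsection{An inequality for Eisenstein series}

Let $G=SL_2(\R)$ and $\Gamma=\Gamma_0(8M)$, and let $\Gamma_\infty$ be
generated by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The
$\Gamma$-orbit of $v_0=(0,1)^T$ is
$\mathcal V=\{(e,d)^T\in\Z^2:(d,2Me)=1\}$. Put $\omega=\rho_M\psi'$. For
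$v=(e,d)^T\in\mathcal V$ with $d>0$, and for $\gamma\in\Gamma$ with bottom row
$(c,\delta)$, set
\[
\vartheta(v)=\epsilon_d\leg ed\omega(d),\qquad
\kappa(\gamma)=\epsilon_\delta^{-1}\leg c\delta\omega(\delta).
\]
Call a vector \emph{positive} if its second coordinate is positive. By Lemma
\ref{lem:theta},
\begin{equation}\label{eq:equiv}
\vartheta(\gamma v)=\kappa(\gamma)\vartheta(v)\qquad
\text{if $v$ and $\gamma v$ are positive.}
\end{equation}

Let $\mathcal K=[1/4,2]\times[1,2]$, and let $U$ be the set of $g\in G$ for
which $g\mathcal K$ consists of positive vectors. Let $\eta>0$, and let $\Psi$
be smooth and supported on $\mathcal K$, with derivatives of order at most $12$
being $O(1)$. We define the incomplete Eisenstein series
\[
E_\Psi(g)=\sum_{v\in\mathcal V}\vartheta(v)\Psi(\eta^{-1}g^{-1}v),
\qquad g\in U.
\]
For a fixed $y>0$ we write
\[
g_x=\begin{pmatrix}1&x\\0&1\end{pmatrix}
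\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix}\in U.
\]

\begin{lem}\label{lem:pretrace}
Suppose that $4\eta^2\le M$. For every finitely supported
$\beta:\R/\Z\to\R$,
\[
\Bigl|\sum_{x\in\R/\Z}\beta(x)E_\Psi(g_x)\Bigr|^2\ll M\eta^2\max_k
\Bigl|\sum_{x,x'\in\R/\Z}\beta(x)\beta(x')\sum_{\gamma\in\Gamma}
\kappa(\gamma)k(g_{x'}^{-1}\gamma g_x)\Bigr|.
\]
Here $k$ runs over an absolute finite set of functions in $C_c^2(G)$, supported
on matrices with positive diagonal entries.
\end{lem}

\begin{proof}
\emph{Smoothing.} Let $\phi_1(t)$ be $\max(t,0)^3/6$ times a smooth cutoff to a
small neighbourhood of $0$. Integration by parts gives
$F(0)=\int\phi_0F+\int\phi_1F^{(4)}$ for all smooth $F$, with a smooth $\phi_0$
of small support. Apply this identity in turn along the upper unipotent,
diagonal and lower unipotent one-parameter subgroups, acting on $\Psi$. The
three parameters are local coordinates on $G$, so we obtain
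\[
\Psi(v)=\sum_{i=1}^8\int_G\varphi_i(h)\Psi_i(h^{-1}v)\,dh.
\]
The $\varphi_i\in C_c^2(G)$ are fixed real functions supported as near to the
identity as we please. The $\Psi_i$ are $O(1)$ and supported on $\mathcal K$.
Fix $i$, and write $\varphi=\varphi_i$ and $E=E_{\Psi_i}$. We must bound
\[
J=\sum_{x\in\R/\Z}\beta(x)\int_G\varphi(h)E(g_xh)\,dh
=\int_{\Gamma_\infty\backslash G}E(g)f(g)\,dg,\qquad
f(g)=\sum_{x\in\R}\beta(x)\varphi(g_x^{-1}g).
\]
The function $f$ is supported in $U$.

\emph{Cauchy--Schwarz.} Every nonempty open cone in $\R^2$ contains an element
of $\mathcal V$, and also the bottom row of an element of $\Gamma$: take the
second coordinate to be plus or minus a large prime. The latter fact shows that
$\Gamma U=G$. The former, with \eqref{eq:equiv}, shows that
$\kappa(\gamma_2\gamma_1)=\kappa(\gamma_2)\kappa(\gamma_1)$ whenever $g$,
$\gamma_1g$ and $\gamma_2\gamma_1g$ lie in $U$ for some $g$. Put
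\[
\mathcal P(g)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}
\kappa(\gamma)f(\gamma g),\qquad g\in U.
\]
If $g,\gamma g\in U$, then $E(\gamma g)=\kappa(\gamma)E(g)$ and
$\mathcal P(\gamma g)=\overline{\kappa(\gamma)}\mathcal P(g)$. Thus
$E\mathcal P$, $|E|^2$ and $|\mathcal P|^2$ are functions on
$\Gamma\backslash G$. By unfolding, $J=\int_{\Gamma\backslash G}E\mathcal P$,
and $\int_{\Gamma\backslash G}|\mathcal P|^2$ equals the triple sum in the
lemma with $k(g)=\int_G\varphi(gh)\varphi(h)\,dh$. It remains to show that
$\int_{\Gamma\backslash G}|E|^2\ll M\eta^2$.

\emph{The norm of $E$.} For $v,v'\in\mathcal V$ with $v\ne-v'$, put
$\tau(v,v')=\vartheta(\gamma v)\overline{\vartheta(\gamma v')}$, where
$\gamma\in\Gamma$ makes both vectors positive. By \eqref{eq:equiv} this is well
defined and $\Gamma$-invariant. The stabilizer $\Gamma'$ of $v_0$ is generated
by $\left(\begin{smallmatrix}1&0\\8M&1\end{smallmatrix}\right)$, and unfolding
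gives
\[
\int_{\Gamma\backslash G}|E|^2=\int_{\Gamma'\backslash G}
\sum_{v=(e,d)^T\in\mathcal V}\tau(v,v_0)\Psi_i(\eta^{-1}g^{-1}v)
\overline{\Psi_i(\eta^{-1}g^{-1}v_0)}\,dg.
\]
Only vectors with $|e|=|\det(v,v_0)|<4\eta^2\le M$ contribute. If $e=0$, then
$v=v_0$, and the contribution is $O(M\eta^2)$.

If $e\ne0$, the $\Gamma'$-orbits are the classes of $d$ modulo $8M|e|$, which
we represent by positive $d$. Each orbit contributes $\vartheta(v)$ times an
integral over $G$ that depends only on $e$. Now $\vartheta(v)$, extended by
zero, is $\rho_M(d)$ times a function of $d$ modulo $8|e|$. Since $M\nmid e$,
the sum over $d$ vanishes.
\end{proof}

\subsection{The amplifier}

We begin the proof of Proposition \ref{prop:S}. We may assume that $X$ is
large. Then $L$ is at least a fixed positive power of $X$, and $L\le X^{1/6}$.
By quadratic reciprocity the statement is symmetric in $(N,P)$ and $(M,Q)$, so
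we assume $Q\le P$. If $\Lambda\ge L$ or $P\le X/L$, the result follows from
\eqref{eq:sieve} and \eqref{eq:Lambda}. We exclude these cases, and we call an
error \emph{negligible} if it is $\ll X^\varepsilon(\Lambda PQX/L)^{1/2}$. For
example, $PQ/\min(M,N)\le(\Lambda RPQ)^{1/2}$ is negligible.

In particular we may drop the condition $M\nmid n$. By reciprocity and
expansion in characters modulo $8$, it then suffices to bound
\[
S=\sum_{(d,2MN)=1}\sum_n\xi(-nd)\leg{nN}d\epsilon_d\,\omega(d)\,
W_1\Bigl(\frac nP\Bigr)W_2\Bigl(\frac dQ\Bigr),
\qquad\xi=\rho_N\psi,\quad\omega=\rho_M\psi',
\]
because $\epsilon_d\rho_N(d)\leg Nd$ is a unimodular function of $d$ modulo
$4$. The P\'olya--Vinogradov inequality in $n$ gives
$S\ll Q(NQ)^{1/2}\log X$, which is negligible if $Q\le X^{1/4}$. So from now on
\begin{equation}\label{eq:ranges}
X^{1/4}\le Q\le P\le\Lambda X,\qquad\Lambda\le L.
\end{equation}

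For a prime $\ell\in[L,2L]$, put $m=m_\ell=16N\ell^2$ and
\[
S_\ell=\sum_{b\bmod m}\xi(b)\sum_{v=(e,d)^T\in\mathcal V}\vartheta(v)\,
W_1\Bigl(\frac{em-bd}P\Bigr)W_2\Bigl(\frac dQ\Bigr).
\]

\begin{lem}\label{lem:hecke}
The difference $S-S_\ell$ is negligible.
\end{lem}

\begin{proof}
Put $n=em-bd$, with $0\le b<m$. If $(d,m)=1$, then $(b,e)\mapsto n$ is a
bijection onto $\Z$, and $\xi(b)=\xi(-nd)$ and $\leg ed=\leg{nN}d$. So these
$d$ contribute equally to $S$ and $S_\ell$. The terms of $S$ with $\ell\mid d$
are negligible by \eqref{eq:sieve}.

For any $d$, the integer $n$ runs $(d,m)$ times through the multiples of
$(d,m)$. Hence each $d$ contributes $O(P)$ to $S_\ell$, and the terms with
$N\mid d$ give the negligible amount $O(PQ/N)$. If $\ell\Vert d$, the
substitution $(b,e)\mapsto(b+m/\ell,e+d/\ell)$ preserves $n$, $\xi(b)$ and
$\leg e{d/\ell}$. Its iterates take $e$ through all classes modulo $\ell$, so
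such $d$ contribute $0$.

Finally, let $d=\ell^2d_1$ with $N\nmid d_1$. Then $n=\ell^2n_1$, where
$n_1=16Ne-bd_1$. Each $n_1$ arises from $\ell^2$ pairs $(b,e)$. For these pairs
$\xi(b)\leg ed=\xi(-n_1d_1)\leg{n_1N}{d_1}$, except that when $\ell\nmid d_1$
the $\ell$ pairs with $\ell\mid e$ give $0$. By \eqref{eq:sieve} these terms
contribute
\[
\ll X^\varepsilon\ell^2\Bigl(\frac{PQ}{\ell^4}\Bigr)^{1/2}
\Bigl(\frac P{\ell^2}\Bigr)^{1/2},
\]
which is negligible.
\end{proof}

Now choose
\[
y=\frac P{16NL^2Q},\qquad\eta^2=Q^2y=\frac{PQ}{16NL^2},\qquad
\Psi_\lambda(t_1,t_2)=W_1(\lambda t_1)W_2(t_2)\quad(1\le\lambda\le4).
\]
By \eqref{eq:Lambda} and \eqref{eq:ranges} we have $4\eta^2\le M$. For $x=b/m$,
\[
\eta^{-1}g_x^{-1}(e,d)^T=\Bigl(\frac{L^2}{\ell^2}\cdot\frac{em-bd}P,\
\frac dQ\Bigr)^T,\qquad\text{so}\qquad
S_\ell=\sum_{b\bmod m}\xi(b)E_{\Psi_{\ell^2/L^2}}(g_{b/m}).
\]
We sum over $\ell$, remove the dependence of $\Psi_\lambda$ on $\ell$ by
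partial summation, and apply Lemma \ref{lem:pretrace}. There are
$\gg L/\log L$ primes $\ell$. With Lemma \ref{lem:hecke} we obtain
\begin{equation}\label{eq:amplified}
\frac{|S|^2}{PQ}\ll X^\varepsilon\Bigl(\frac{\Lambda X}L+\frac M{NL^4}
\max_k\sum_{\ell,\ell'}|\mathcal G(\ell,\ell')|\Bigr),
\end{equation}
where, with $m'=m_{\ell'}$,
\[
\mathcal G(\ell,\ell')=\sum_{b\bmod m}\ \sum_{b'\bmod m'}\xi(bb')
\sum_{\gamma\in\Gamma}\kappa(\gamma)\,k(g_{b'/m'}^{-1}\gamma g_{b/m}).
\]

\subsection{The sum over $\Gamma$}

Write $\gamma=\left(\begin{smallmatrix}a&*\\c&\delta\end{smallmatrix}\right)$.

\subsubsection{The terms with $c=0$}

Here $\gamma\in\Gamma_\infty$, and the sum over $\gamma$ lets $b'$ run over
$\Z$. The kernel depends only on $b/m-b'/m'$, which must be $O(y)$.

If $\ell\ne\ell'$, then $D=b\ell'^2-b'\ell^2\ll L^2P/Q$. For given $D$ the
pairs $(b,b')$ are $(b_0+\nu\ell^2,b_0'+\nu\ell'^2)$ with $\nu$ modulo $16N$.
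The sum of $\xi(bb')$ over $\nu$ is $O(1)$ if $N\nmid D$, and $O(N)$ otherwise.
The contribution to $\mathcal G(\ell,\ell')$ is thus $O(N+L^2P/Q)$. If
$\ell=\ell'$, the same argument with $D=b-b'\ll P/Q$ gives $O(L^2(N+P/Q))$.
Summing over $\ell$ and $\ell'$, we get
\begin{equation}\label{eq:diag}
\ll NL^3+L^4P/Q\ll\Lambda NL^3,
\end{equation}
by \eqref{eq:ranges} and the inequality $LX^{3/4}\le N$.

\subsubsection{The terms with $c\neq0$}

Put $h=cb+\delta m$ and $h'=am'-cb'$. The kernel equals
\[
w(h,h')=k\begin{pmatrix}h'/m'&\bigl(\frac{hh'}{mm'}-1\bigr)/(cy)\\
cy&h/m\end{pmatrix}.
\]
It vanishes unless $|c|\ll1/y\ll NL^2$ and $0<h,h'\ll NL^2$. Since
$my,m'y\ge1$, we have
\begin{equation}\label{eq:deriv}
\partial_h^i\partial_{h'}^{i'}w\ll|c|^{-i-i'}\qquad(i,i'\in\{0,1\}).
\end{equation}
Write $c=Mq$, so that $8\mid q$ and $|q|\ll RL^2$. In particular $(q,MN)=1$.
Decomposing $\Gamma$ into double cosets of $\Gamma_\infty$, we sum over
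$\delta\in(\Z/c\Z)^*$ and let $b$ and $b'$ run over $\Z$. The $M$-components of
$\leg c\cdot$ and $\omega$ are both $\rho_M$, so $\kappa(\gamma)$ depends only
on $c$ and on $\delta$ modulo $q$.

Fix $c$ and the class $\delta\equiv\delta_0\pmod q$. As $8$ divides $m$ and
$m'$, the factor $\psi(bb')$ then depends only on $h$ and $h'$ modulo $8q$. We
claim that the remaining sum is
\begin{equation}\label{eq:claim}
\ll X^\varepsilon\Bigl(\frac{NL^2}c\Bigr)^2T_0,\qquad
T_0=\begin{cases}X^{1/2},&M=N;\\ L^{15/14}X^{1-1/896},&M\ne N.\end{cases}
\end{equation}

Suppose that $M=N$. Then $h=Nh_0$ and $h'=Nh_0'$, where
$h_0=qb+16\ell^2\delta$ and $h_0'=16\ell'^2a-qb'$. These are positive integers
of size $O(L^2)$ in fixed classes modulo $q$, so there are $O((NL^2/c)^2)$
pairs $(h_0,h_0')$. For each pair, $\delta$ runs freely over $(\Z/N\Z)^*$, and
\[
\sum_\delta\rho_N(bb')=\sum_{\delta\bmod N}
\rho_N\bigl(\delta(h_0-16\ell^2\delta)(16\ell'^2-h_0'\delta)\bigr).
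\]
Since $0<h_0'<N$, the polynomial is a cubic. Now \eqref{eq:WeilN} gives
\eqref{eq:claim}.

Suppose that $M\ne N$. Then $\rho_N(bb')=\rho_N(-hh')$, and the triples
$(\delta,b,b')$ correspond bijectively to the pairs $(h,h')$ with
\[
h\equiv\delta_0m,\quad h'\equiv\bar\delta_0m'\pmod q,\qquad
hh'\equiv(16\ell\ell')^2N^2\pmod M.
\]
Fix $h$ and $h'$ modulo $8q$, in one of $64$ ways, and cover the support of $w$
by $O((NL^2/c)^2)$ half-open squares of side $8|c|$. In each square, $h$ and
$h'$ run over progressions with difference $8|q|$ and at most $M$ terms. By
\eqref{eq:deriv}, partial summation removes $w$ at bounded cost. Theorem
\ref{thm:hyperbola} below, with $r=(16\ell\ell')^2$ and $V\asymp L^2$, now
gives \eqref{eq:claim}.

\subsubsection{Conclusion}

Summing \eqref{eq:claim} over $\delta_0$, $q$, $\ell$ and $\ell'$ gives
$\ll X^\varepsilon(N/M)^2L^6T_0$. We insert this and \eqref{eq:diag} in
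\eqref{eq:amplified}, and find
\[
\frac{|S|^2}{PQ}\ll X^\varepsilon\Bigl(\frac{\Lambda X}L+RL^2T_0\Bigr).
\]
In both cases $L$ was chosen so that $RL^2T_0=X/L$. This proves Proposition
\ref{prop:S}.\qed

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:close} and \ref{thm:far}}

\subsection{Proof of Theorem \ref{thm:close}}

The case $M=N=1$ is contained in Lemma \ref{lem:FE}. Otherwise $M$ and $N$ are
both prime. By Proposition \ref{prop:S} we may apply Lemma \ref{lem:AFE} with
$B\ll X^\varepsilon(X/L)^{1/2}$. The quantity $(X/L)^{1/2}$ equals $X^{5/12}$
if $M=N$ and $X^{1/2-1/7296}R^{7/57}$ otherwise, and it exceeds $X^{3/8}$.\qed

\subsection{Proof of Theorem \ref{thm:far}}

Recall that $\sigma=1/2+\varepsilon$. We sum over $d$ trivially, using
\eqref{eq:LH} and $P_d(s)\ll d^\varepsilon$ on $\Re s=1/2$. This gives
$\cZ\preccurlyeq1$ at $(0,\sigma)$, for every pair of characters. By
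\eqref{eq:FE2},
\[
\cZ(u,z;\rho_k\psi,\rho_{k'}\psi')\preccurlyeq k'^{1/2}
\qquad\text{at }(\sigma,-\sigma).
\]
Next apply \eqref{eq:FE1} to $\cZ(u,z;\rho_N,\rho_M)$ at $(-\sigma,0)$. The
functions on the right are evaluated at $(\sigma,-\sigma)$, and each has
$k'\mid M$. Hence $\cZ(u,z;\rho_N,\rho_M)\preccurlyeq(MN)^{1/2}$ at
$(-\sigma,0)$.

The origin is the centroid of these three points. Interpolating twice as in
\S\ref{sec:convex}, we obtain
\[
\cZ(u,z;\rho_N,\rho_M)\preccurlyeq\bigl(1\cdot M^{1/2}\cdot(MN)^{1/2}\bigr)^{1/3}
=(M^2N)^{1/6}\qquad\text{at }(0,0).
\]
The symmetric argument, starting from $(\sigma,0)$, gives $(N^2M)^{1/6}$.\qed

\subsection{Proof of Theorem \ref{thm:main}}

Let $C=MN(M+N)\asymp X^3/R$. For $M=N$ the result follows from Theorem
\ref{thm:close}. Let $M\neq N$, and suppress the factor
$(|s|+|w|)^AX^\varepsilon$. If $R\le X^{1/3328}$, Theorem \ref{thm:close} gives
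the bound
\[
C^{1/6}X^{-1/7296}R^{11/38}\le C^{1/6}X^{-1/19968}.
\]
If $R>X^{1/3328}$, Theorem \ref{thm:far} gives
$C^{1/6}R^{-1/6}\le C^{1/6}X^{-1/19968}$. As $C\le2X^3$, in both cases we save
at least $C^{1/59904}$, and the theorem follows.\qed

\section{A Character Sum over a Modular Hyperbola}\label{sec:hyperbola}

\subsection{Result}

In this section $M$ and $N$ are distinct odd primes with
$\min(M,N)\ge X^{1/2}$, and $\chi=\rho_N$. We may assume that $X$ is large.

\begin{thm}\label{thm:hyperbola}
Let $V\ge1$, and let $q$ and $r$ be positive integers with $(qr,MN)=1$ and
$r\le V^2$. Let $\mathcal I,\mathcal J\subset[1,VN]$ be arithmetic progressions
with difference $q$ and at most $M$ terms each. Then
\[
T=\sum_{\substack{h\in\mathcal I,\ g\in\mathcal J\\
hg\equiv rN^2\ (\mathrm{mod}\ M)}}\chi(hg)
\ll V^{15/28}X^{1-1/896+\varepsilon}.
\]
\end{thm}

\subsection{A sum with two moduli}

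We first bound a sum to the modulus $MN$ whose length is about $(MN)^{1/2}$
when $M\asymp N$.

\begin{lem}\label{lem:two}
Let $a_1\not\equiv a_2\pmod N$, and let
$f(n)=\sum_{\iota=1}^3c_\iota/(n+b_\iota)$ with any
$b_\iota,c_\iota\in\mathbb F_M$. If $I$ is an interval of at most $\min(M,N)$
integers, then, omitting the $n\equiv-b_\iota\pmod M$,
\[
\Sigma=\sum_{n\in I}\chi((n+a_1)(n+a_2))\,e_M(f(n))\ll X^{1-1/32+\varepsilon}.
\]
\end{lem}

\begin{proof}
If $f=0$, use \eqref{eq:WeilN}. Otherwise we may assume that $f$ has a simple
pole at $-b_1$. Let $\phi$ be the function on $\Z/N\Z$ that equals $e_M(f(n))$
on the class of each $n$ occurring in $\Sigma$, and vanishes elsewhere.

Put $B=\lfloor X^{1/8}\rfloor$ and $\Delta=a_2-a_1$. For integers $0<\mu\le B$
and $2B<\nu\le3B$, let $s=\nu-\mu\in(B,3B)$, and substitute
\[
n+a_1\equiv\Delta\bar s(x+\mu),\qquad n+a_2\equiv\Delta\bar s(x+\nu)\pmod N.
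\]
These two congruences are equivalent. Writing
$\phi_{\mu\nu}(x)=\phi(\Delta\bar s(x+\mu)-a_1)$, we obtain
\[
B^2\Sigma=\sum_{x\bmod N}\sum_{\mu,\nu}\chi(x+\mu)\chi(x+\nu)\phi_{\mu\nu}(x).
\]
We apply H\"older's inequality in $x$, and the Cauchy--Schwarz inequality twice
to remove the characters. This gives
\begin{equation}\label{eq:box}
|\Sigma|^4\le\frac{N^3}{B^4}\sum_{\mu,\mu',\nu,\nu'}\ \sum_{x\bmod N}
\phi_{\mu\nu}(x)\overline{\phi_{\mu\nu'}(x)}\,
\overline{\phi_{\mu'\nu}(x)}\phi_{\mu'\nu'}(x).
\end{equation}

Let $s_1,\dots,s_4$ be the values of $s$ in the four factors, and let
$n_1,\dots,n_4\in I$ be the arguments of $\phi$. The sum over $x$ is a sum over
those quadruples in $I^4$ for which the integers
\[
w_i=s_in_i-s_1n_1\qquad(i=2,3,4)
\]
lie in prescribed classes modulo $N$. Such a quadruple is determined by $n_1$.
Each $w_i$ lies in an interval of length $6BN$, so there are $O(B^3)$ triples
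$(w_2,w_3,w_4)$. For a given triple, $n_1$ runs over a short progression and
the summand is $e_M(F(n_1))$, where
\[
F(n)=f(n)+\sum_{i=2}^4\pm f\bigl(\bar s_i(s_1n+w_i)\bigr).
\]
The function $F$ has a simple pole at $-b_1$ unless
\begin{equation}\label{eq:degenerate}
w_i\equiv s_1b_1-s_ib_\iota\pmod M\qquad\text{for some $i$ and $\iota$.}
\end{equation}
By \eqref{eq:WeilM}, the triples not satisfying \eqref{eq:degenerate}
contribute $O(B^3M^{1/2}\log M)$ to the sum over $x$.

Since $6BN<MN$, the congruence \eqref{eq:degenerate} determines $w_i$ for each
$i$ and $\iota$. The equation $s_in_i-s_1n_1=w_i$ then leaves
$O(X(s_1,s_i)/B)$ choices for $n_1$. With $\mu$ and $\nu$ fixed, one of
$\mu',\nu'$ moves $s_i$ through $B$ consecutive integers. So the average of the
greatest common divisor $(s_1,s_i)$ is $O(X^\varepsilon)$. Hence \eqref{eq:box}
yields
\[
|\Sigma|^4\ll X^{3+\varepsilon}(B^3X^{1/2}+X/B)\ll X^{4-1/8+\varepsilon}.\qedhere
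\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:hyperbola}}

Call $(h,g)$ a \emph{point} if it occurs in $T$. Either coordinate of a point
determines the other, so there are at most $M$ points. The theorem is therefore
trivial unless $V\le X^{1/480}$, which we assume. Put
\[
K=(X^{1/32}/V)^{1/7},\qquad\text{so that}\qquad X^{1/240}\le K\le X^{1/224}.
\]
Below, $p$ with any decoration denotes a prime in $(K,2K]$.

\subsubsection{Amplification modulo $N$}

We have
\[
\sum_pT=\sum_{x\bmod N}\chi(x)
\sum_{\substack{p,\ (h,g)\\ ph\equiv x\ (\mathrm{mod}\ N)}}\chi(pg).
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:DFI}
K^2T^2\ll X^\varepsilon N\sum_{p_1,p_2,j}\
\sum_{\substack{(h_1,g_1),\ (h_2,g_2)\\ p_2h_2-p_1h_1=jN}}\chi(p_1p_2g_1g_2).
\end{equation}
Here $|j|\le2KV<\min(M,N)$. For given $p_1$ and $p_2$, the integer $jN$ lies in
one class modulo $q$ and in an interval of length $4KqM$. So the number of
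triples $\tau=(p_1,p_2,j)$ that occur is
\begin{equation}\label{eq:tau}
O(K^3X/N).
\end{equation}
Given $p_1$, $p_2$ and one of the two points, there are $O(X/N)$ choices for
the other. In particular the sum in \eqref{eq:DFI} has $O(K^2X^2/N)$ terms.

To each term we attach the integers
\[
u=jg_1+rNp_1,\qquad v=jg_2-rNp_2.
\]
They satisfy $|u|,|v|\le4KV^2N$, and $\chi(g_1g_2)=\chi(uv)$ if $j\ne0$.
Multiplying $p_2h_2-p_1h_1=jN$ by $g_1g_2$ gives
$rN(p_2g_1-p_1g_2)\equiv jg_1g_2\pmod M$, whence
\begin{equation}\label{eq:uv}
uv\equiv-r^2N^2p_1p_2\pmod M.
\end{equation}
We also have the identity
\begin{equation}\label{eq:Nv}
Nv=p_2(h_2g_2-rN^2)-p_1h_1g_2.
\end{equation}

We discard the terms with $p_1=p_2$ or $(v,p_1p_2)>1$, which include all those
with $j=0$. By \eqref{eq:Nv}, in such a term either $p_1=p_2$, or $p_2$ divides
$h_1$ or $g_2$, or $p_1$ divides $h_2g_2-rN^2$. This last integer is nonzero
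whenever $\chi(g_2)\ne0$, because $h_2<N^2$. In every case, one point and one
prime leave $O(X^\varepsilon)$ choices for the other prime. So we discard
$O(KX^{2+\varepsilon}/N)$ nonzero terms.

Call the remaining terms \emph{good}. A good term is determined by $\tau$ and
$u$. Let $\mathcal U_\tau$ be the set of $u$ that occur with $\tau$, and write
$v=v_\tau(u)$. Then
\begin{equation}\label{eq:TB}
K^2T^2\ll X^\varepsilon(KX^2+N|\mathcal B|),\qquad
\mathcal B=\sum_u\chi(u)\sum_{\tau:\ u\in\mathcal U_\tau}\chi(p_1p_2v_\tau(u)).
\end{equation}
A second application of the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:B2}
\mathcal B^2\ll KV^2N\sum_{\tau,\tau'}
\Bigl|\sum_{u\in\mathcal U_\tau\cap\mathcal U_{\tau'}}\chi(vv')\Bigr|,
\end{equation}
where primed letters refer to the good term $(\tau',u)$. By \eqref{eq:uv} there
is an integer $i$ with
\begin{equation}\label{eq:i}
p_1'p_2'v-p_1p_2v'=iM.
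\end{equation}

\subsubsection{Diagonal terms}

Suppose that $i=0$. Since $(v,p_1p_2)=1$, we get $p_1'p_2'=p_1p_2$. Moreover
$j'$ divides the nonzero integer $u-rNp_1'$. Thus each good term $(\tau,u)$
admits $O(X^\varepsilon)$ choices of $\tau'$. These terms contribute
\begin{equation}\label{eq:i0}
O(K^2X^{2+\varepsilon}/N)
\end{equation}
to the sum in \eqref{eq:B2}.

\subsubsection{Off-diagonal terms}

Fix $\tau$ and $\tau'$. As $g_2$ and $g_2'$ run over $\mathcal J$, the left
side of \eqref{eq:i} stays in one class modulo $q$ and in an interval of length
$O(K^3VqM)$. So $i$ takes $O(K^3V)$ values. Also $|i|\le32K^3V^2N/M<N$.

Fix $i\ne0$. The pairs $(g_2,g_2')\in\mathcal J^2$ that satisfy \eqref{eq:i}
are parametrized by an integer $n$ in an interval of at most $M$ integers. Each
of $g_2,g_2',v,v'$ is a linear function of $n$. The slopes are composed of
primes dividing $qjj'p_1p_2p_1'p_2'$, so they are coprime to $MN$. Since
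$N\nmid iM$, the functions $v$ and $v'$ have no common zero modulo $N$. Hence
\[
\chi(vv')=\pm\chi((n+a_1)(n+a_2)),\qquad a_1\not\equiv a_2\pmod N,
\]
with a sign independent of $n$.

It remains to describe which $n$ occur. The sets
\[
\mathcal I_\tau=\{h\in\mathcal I:(p_2h-jN)/p_1\in\mathcal I\},\qquad
\mathcal A=(j\mathcal J+rNp_1)\cap(j'\mathcal J+rNp_1')
\]
are short progressions, possibly empty. We claim that $n$ comes from an element
$u\in\mathcal U_\tau\cap\mathcal U_{\tau'}$, necessarily unique, if and only if
\begin{enumerate}
\item $(v,p_1p_2)=(v',p_1'p_2')=1$; and
\item $M\nmid g_2g_2'v$, and the classes of $rN^2\bar g_2$, $rN^2\bar g_2'$ and
$-r^2N^2p_1p_2\bar v$ modulo $M$ meet $\mathcal I_\tau$, $\mathcal I_{\tau'}$
and $\mathcal A$ respectively.
\end{enumerate}
Necessity follows from the definitions and \eqref{eq:uv}. Conversely, condition
(2) supplies a point $(h_2,g_2)$, an element $h_1\in\mathcal I$ with
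$p_2h_2-p_1h_1=jN$, and an element $u=jg_1+rNp_1$ of $\mathcal A$ satisfying
\eqref{eq:uv}. Modulo $M$, equation \eqref{eq:Nv} gives
$p_1h_1\equiv-Nv\bar g_2$, and \eqref{eq:uv} gives $g_1\equiv-rNp_1g_2\bar v$.
So $h_1g_1\equiv rN^2$, and $(h_1,g_1)$ is a point. By \eqref{eq:i} the same
$u$ satisfies the primed version of \eqref{eq:uv}, and the argument applies to
$\tau'$ as well. This proves the claim.

We detect (1) by M\"obius inversion, which restricts $n$ in at most $16$ ways
to a residue class with modulus coprime to $MN$. We detect (2) by three
applications of \eqref{eq:complete}. After a linear change of variable and a
division into $O(X/N)$ intervals, we are left with sums of the form in Lemma
\ref{lem:two}. Thus each $(\tau,\tau',i)$ contributes
$O((X/N)X^{1-1/32+\varepsilon})$. By \eqref{eq:tau}, the terms with $i\ne0$
contribute
\begin{equation}\label{eq:i1}
O\bigl(K^9V(X/N)^3X^{1-1/32+\varepsilon}\bigr)
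\end{equation}
to the sum in \eqref{eq:B2}.

\subsubsection{Conclusion}

From \eqref{eq:B2}, \eqref{eq:i0}, \eqref{eq:i1} and the choice of $K$,
\[
(N\mathcal B)^2\ll V^2X^{4+\varepsilon}\bigl(K^3+K^{10}VX^{-1/32}\bigr)
\ll V^2K^3X^{4+\varepsilon}.
\]
Inserting this in \eqref{eq:TB}, we obtain
\[
T^4\ll V^2K^{-1}X^{4+\varepsilon}=V^{15/7}X^{4-1/224+\varepsilon},
\]
which proves Theorem \ref{thm:hyperbola}.\qed

\end{document}
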